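\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof for cubic NLS systems]{A short proof of global existence
and large-time asymptotics for cubic NLS systems without coercive conserved quantity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
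Masaki found a class of two-component cubic nonlinear Schr\"odinger systems on the
line which need not have a coercive conserved quantity, but whose small solutions
are global, decay at the linear rate, and are asymptotically described by an ODE
system. We give a short proof of this theorem, for the same data and with the same
error bounds. We cut off the nonlinearity in self-similar variables and show, by
one contraction, that each solution of the truncated system approaches an exact
ODE solution. Since the ODE solution stays small, the cutoff is never active.
The proof has no bootstrap argument, and no invariant of the ODE is estimated
along the PDE flow.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the Cauchy problem
\begin{equation}\label{E:NLS}
  (i\partial_t+\partial_x^2)u=F(u),\qquad u(0)=u_0,
\end{equation}
for $u=(u_1,u_2):\R\times\R\to\C^2$. The nonlinearity $F=(F_1,F_2)$ is
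\begin{equation}\label{E:F}
  F_1(u)=\sum_{l=1}^6\lambda_l\,n_l(u),\qquad
  F_2(u)=\sum_{l=1}^6\lambda_{l+6}\,n_l(u),
\end{equation}
where $\lambda_1,\dots,\lambda_{12}\in\R$ and
\[
  n(u)=(n_1,\dots,n_6)(u):=\bigl(|u_1|^2u_1,\ |u_1|^2u_2,\ u_1^2\ol{u_2},\
  |u_2|^2u_1,\ u_2^2\ol{u_1},\ |u_2|^2u_2\bigr).
\]
Our purpose is to give a short, self-contained proof of the main theorem of
Masaki \cite{M} on small solutions of \eqref{E:NLS}.

We begin with some background. For the single equation with nonlinearity
$\lambda|u|^2u$, $\lambda\in\R$, small solutions decay like free ones but acquire
a logarithmic phase correction. This was shown by Ozawa \cite{Oz} for the final
state problem and by Hayashi and Naumkin \cite{HN} for the Cauchy problem. Other
proofs are given in \cite{LS,KP,IT} and surveyed in \cite{Mu}. For a system, the
phase correction is replaced by the flow of the ODE system
\begin{equation}\label{E:ODE}
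  i\tfrac{d}{d\tau}A=F(A).
\end{equation}
Katayama and Sakoda \cite{KS} described small solutions in terms of this flow for
a class of systems which includes those where \eqref{E:ODE} conserves a positive
definite Hermitian form. In the class found in \cite{M} there may be no such form,
but \eqref{E:ODE} has a coercive quartic invariant. Masaki, Segata and Uriya
\cite{MSU2} then treated further classes by means of non-polynomial invariants.

In each of these cases the solutions of \eqref{E:ODE} satisfy
\begin{equation}\label{E:bounded}
  \sup_{\tau\in\R}|A(\tau)|\le K|A(0)|
\end{equation}
with a constant $K\ge1$. Masaki and Uriya \cite[Section 1]{MU} call this the
\emph{bounded weak null condition}, and report that Katayama and Masaki \cite{KM}
have extended the theory of \cite{KS} to systems satisfying it. Related conditions
for wave equations appear in \cite{Ke,OO}. We therefore claim no novelty for the
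sufficiency of \eqref{E:bounded}; our contribution is the proof. We know \cite{KM}
only through the account in \cite{MU}, so the comparison of proofs in
Section~\ref{S:outline} refers to \cite{M,MSU2}.

\subsection{Main result}

Write $U(t)=e^{it\partial_x^2}$, and let $H^{0,1}$ be the space with norm
$(\norm{f}_{L^2}^2+\norm{xf}_{L^2}^2)^{1/2}$. Function spaces consist of
$\C^2$-valued functions unless a component is indicated. Following \cite{MSU1}, we
attach to $F$ the matrix
\[
  \mathscr{A}:=\begin{bmatrix}
  \lambda_2-\lambda_3 & -\lambda_1+\lambda_8-\lambda_9 & -\lambda_7\\
  \lambda_5 & -\lambda_3+\lambda_{11} & -\lambda_9\\
  \lambda_6 & -\lambda_4+\lambda_5+\lambda_{12} & -\lambda_{10}+\lambda_{11}
  \end{bmatrix}.
\]

\begin{assumption}\label{A:main}
There are $k>0$ and $\Gamma={}^t(\gamma_1,\gamma_2,\gamma_3)\in\R^3$ such that
$\mathscr{A}^2\Gamma=-k^2\Gamma$ and $\gamma_1\gamma_3>\gamma_2^2$.
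\end{assumption}

\begin{remark}
This is the condition $W(-k^2,\mathscr{A}^2)\cap\mathcal{P}_+\ne\emptyset$ of
\cite{M}. The model case $F(u)=(|u_2|^2u_2,|u_1|^2u_1)$ satisfies it with $k=1$ and
$\Gamma={}^t(1,0,1)$.
\end{remark}

\begin{theorem}[{Masaki \cite[Theorem 1.4]{M}}]\label{T:main}
Under Assumption \ref{A:main}, there are $\delta,\eps_0>0$ with the following
property. If
$\eps:=\norm{u_{0,1}}_{H^{0,1}}+\norm{u_{0,2}}_{H^{0,1}}\le\eps_0$, then
\eqref{E:NLS} has exactly one solution $u\in C(\R;L^2)$ with
$U(-t)u\in C(\R;H^{0,1})$, and
\begin{equation}\label{E:decay}
  \norm{u(t)}_{L^2}+|t|^{\frac12}\norm{u(t)}_{L^\infty}\lesssim\eps
  \qquad(t\ne0).
\end{equation}
Moreover, there are continuous functions $\psi^\pm:\R\to\C^2$ with
$\norm{\psi^\pm}_{L^\infty}\lesssim\eps$ such that the solutions
$A^\pm(\cdot,\xi)$ of \eqref{E:ODE} with $A^\pm(0,\xi)=\psi^\pm(\xi)$ satisfy
\begin{equation}\label{E:asymp}
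  \Bigl\| u(t,x)-(2it)^{-\frac12}e^{i\frac{x^2}{4t}}
  A^\pm\bigl(\pm\tfrac12\log|t|,\tfrac{x}{2t}\bigr)\Bigr\|_{L^p_x}
  \le 8\eps|t|^{-\frac34+\frac1{2p}+\delta\eps^2}
\end{equation}
for all $\pm t\ge1$ and $2\le p\le\infty$.
\end{theorem}

\subsection{Boundedness for the ODE system}

Assumption \ref{A:main} is used only in the next proposition, which concerns exact
solutions of \eqref{E:ODE}. The identity \eqref{E:q} below is from \cite{MSU1}, and
the rotation in \eqref{E:rotation} is the one behind the quartic invariant
of \cite{M}.

\begin{proposition}\label{P:ODE}
Under Assumption \ref{A:main}, all solutions of \eqref{E:ODE} are global and
satisfy \eqref{E:bounded}, with $K$ depending only on $F$.
\end{proposition}

\begin{proof}
Put $\rho_j=|A_j|^2$ and $2\ol{A_1}A_2=\mathcal{R}+i\mathcal{I}$ with
$\mathcal{R},\mathcal{I}$ real. Since
$2\Im(\ol{A_1}A_2)^2=\mathcal{R}\mathcal{I}$, we have
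\begin{align*}
  2\Im\bigl(\ol{A_1}\,n(A)\bigr)
   &=\mathcal{I}\,(0,\ \rho_1,\ -\rho_1,\ 0,\ \mathcal{R},\ \rho_2),\\
  2\Im\bigl(\ol{A_2}\,n(A)\bigr)
   &=\mathcal{I}\,(-\rho_1,\ 0,\ -\mathcal{R},\ -\rho_2,\ \rho_2,\ 0).
\end{align*}
Insert these into $\rho_j'=2\Im(\ol{A_j}F_j)$ and
$\mathcal{R}'=2\Im(\ol{A_1}F_2+\ol{A_2}F_1)$. For the row vector
$q=(\rho_1,\mathcal{R},\rho_2)$, the result is
\begin{equation}\label{E:q}
  q'=\mathcal{I}\,q\mathscr{A}.
\end{equation}
Hence $q(\tau)=q(0)e^{\theta\mathscr{A}}$ with $\theta=\int_0^\tau\mathcal{I}$, and
$\mathscr{A}^2\Gamma=-k^2\Gamma$ gives
\begin{equation}\label{E:rotation}
  q(\tau)\Gamma
  =q(0)\bigl(\cos(k\theta)\,\Gamma+k^{-1}\sin(k\theta)\,\mathscr{A}\Gamma\bigr).
\end{equation}
The left side is a definite Hermitian form in $A(\tau)$, because
$\gamma_1\gamma_3>\gamma_2^2$. The right side is $O(|A(0)|^2)$, uniformly in
$\theta$. This proves the bound on the maximal interval of existence, which is
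therefore $\R$.
\end{proof}

\subsection{Outline of the proof}\label{S:outline}

Write $u(t,x)=(2it)^{-1/2}e^{ix^2/4t}v(t,x/2t)$. The usual estimates depend on one
another in a circle. A bound for $v$ in $L^\infty$ limits its growth in $H^1$; slow
growth in $H^1$ makes $v$ an approximate solution of the ODE; and the ODE is needed
for the bound in $L^\infty$. In \cite{M} the circle is closed by a bootstrap
argument for two norms, based on a differential inequality for the quartic
invariant along the PDE flow. That inequality is used a second time to get the
$L^2$ bound, and the ODE solution $A^\pm$ is constructed last. The same bootstrap,
with other invariants, is used in \cite{MSU2}.

We construct the ODE solution first and read off the bounds from it.
\begin{enumerate}
\item In the equation for $v$ we cut off $F$ at a height of order $\eps$. The new
nonlinearity has a global Lipschitz constant $L=O(\eps^2)$. By Gronwall's
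inequality, the solution is global and is $O(\eps t^{L/2})$ in $H^1$.
\item A contraction gives an exact solution of the truncated ODE close to $v$. This
step uses no structure of the nonlinearity, and its constants do not depend on the
height of the cutoff.
\item By Proposition \ref{P:ODE}, this ODE solution stays well below the cutoff.
Hence so does $v$, and the truncation has changed nothing.
\end{enumerate}
Thus the one estimate in step (2) yields global existence for \eqref{E:NLS}, both
bounds in \eqref{E:decay}, and the asymptotics \eqref{E:asymp}.

The individual tools are known. The change of variables and Lemma \ref{L:linear}
go back to \cite{HN}, and the local theory uses the standard $TT^*$ argument (see
\cite{Ca}). The integral equation in step (2) is of Lyapunov--Perron type. It is a
variant of the iteration in \cite[Section 3]{M}, which is attributed there to
Hayashi, Li and Naumkin (cf.\ \cite{HLN}). Truncating a nonlinearity and tracking
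solutions by orbits of an ODE is familiar from the theory of inertial manifolds
\cite{FST,Ze}. What we add is the observation that, after truncation, the tracking
requires no a priori bound for $v$ in $L^\infty$ and can be used to prove one.

\medskip

Section \ref{S:global} contains the local theory and step (1). Steps (2) and (3)
are carried out in Section \ref{S:asymp}.

\section{Global existence for a truncated system}\label{S:global}

We work with $t\ge0$ until the end of the proof of Theorem \ref{T:main}.

\subsection{Notation}

We abbreviate $\norm{f}_p=\norm{f}_{L^p}$ and set
$\norm{f}_{H^1}^2=\norm{f}_2^2+\norm{f'}_2^2$. The unitary Fourier transform $\F$
then maps $H^{0,1}$ isometrically onto $H^1$. The space $C_b$ of bounded continuous
functions contains $H^1$, and
\begin{equation}\label{E:GN}
  \norm{f}_p\le\norm{f}_2^{\frac12+\frac1p}\norm{f'}_2^{\frac12-\frac1p}
  \le\norm{f}_{H^1}\qquad(2\le p\le\infty).
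\end{equation}
For $t>0$ let
\[
  (E(t)f)(x):=(2it)^{-\frac12}e^{i\frac{x^2}{4t}}f(\tfrac{x}{2t}),
  \qquad S(t):=U(-\tfrac1{4t}).
\]
The operator $S(t)$ is unitary on $L^2$ and on $H^1$, and is strongly continuous in
$t$. Expanding the square in the kernel of $U(t)$ gives the usual factorization
$U(t)=E(t)S(t)\F$. Also,
\begin{equation}\label{E:scale}
  \norm{E(t)f}_p=(2t)^{-\frac12+\frac1p}\norm{f}_p.
\end{equation}

\begin{lemma}\label{L:linear}
For $t>0$, $2\le p\le\infty$ and $f\in H^1$,
\[
  \norm{(S(t)^{-1}-1)f}_p\le2t^{-\frac14-\frac1{2p}}\norm{f}_{H^1}.
\]
\end{lemma}

\begin{proof}
Let $h=(S(t)^{-1}-1)f$. Since $|e^{-i\eta^2/4t}-1|\le\min(t^{-1/2}|\eta|,2)$, we
have $\norm{h}_2\le t^{-1/2}\norm{f'}_2$ and $\norm{h'}_2\le2\norm{f'}_2$. Now apply
\eqref{E:GN} to $h$.
\end{proof}

\subsection{New variables}

Define $w$ and $v$ by
\[
  w(t):=\F U(-t)u(t),\qquad v(t):=S(t)w(t),\qquad\text{so that}\quad u(t)=E(t)v(t).
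\]
The solution class of Theorem \ref{T:main} corresponds to $w\in C([0,\infty);H^1)$.
Since $F(\mu z)=|\mu|^2\mu F(z)$ for $\mu\in\C$, we have
$F(E(t)v)=\frac1{2t}E(t)F(v)$. For $t>0$, the equation \eqref{E:NLS} reads
$i\partial_tw=\F U(-t)F(u)$, and is therefore equivalent to
\begin{equation}\label{E:w}
  i\partial_tw=\tfrac1{2t}S(t)^{-1}F(S(t)w).
\end{equation}
As $H^1$ is an algebra, \eqref{E:w} is an ordinary differential equation in $H^1$
on $t>0$, whose right side is continuous and locally Lipschitz in $w$.

By \eqref{E:GN} and \eqref{E:scale},
$\norm{F(u(t))}_1\lesssim t^{-1/2}\norm{w(t)}_{H^1}^3$, which is integrable near
$t=0$. So forward and backward solutions in our class with the same initial value
join to a solution of \eqref{E:NLS} across $t=0$, in the sense of distributions or,
equivalently, of Duhamel's formula.

\subsection{Local well-posedness}

\begin{proposition}\label{P:local}
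There is $\eps_1>0$ such that, if $\norm{w_0}_{H^1}\le\eps\le\eps_1$, then
\eqref{E:w} has a solution $w\in C([0,1];H^1)$ with $w(0)=w_0$ and
$\sup_{[0,1]}\norm{w(t)}_{H^1}\le2\eps$. For any $T>0$, two solutions in
$C([0,T];H^1)$ with the same initial value coincide.
\end{proposition}

\begin{proof}
Let $g\in C((0,T];L^2)$ with $\norm{g(t)}_1\le1$. The operator
$S(s)S(t)^{-1}=U(\frac1{4t}-\frac1{4s})$ maps $L^1$ to $L^\infty$ with norm at most
$(st/|t-s|)^{1/2}$. Expanding the square, we get for $0<t_1<t_2\le T$
\begin{equation}\label{E:TT}
  \Bigl\|\int_{t_1}^{t_2}S(t)^{-1}g(t)\,\frac{dt}{t}\Bigr\|_2^2
  \le\int_0^{t_2}\!\!\int_0^{t_2}\frac{ds\,dt}{\sqrt{st|t-s|}}=4\pi\sqrt{t_2}.
\end{equation}
By H\"older's inequality, $F$ also satisfies
\[
  \norm{F(f)-F(\tilde f)}_{W^{1,1}}
  \lesssim(\norm{f}_{H^1}+\norm{\tilde f}_{H^1})^2\norm{f-\tilde f}_{H^1}.
\]
Let $\norm{\cdot}_T$ be the norm of $C([0,T];H^1)$. We apply \eqref{E:TT} to the
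nonlinear term and to its spatial derivative. It follows that the improper integral
\[
  N[w](t):=\int_0^tS(s)^{-1}F(S(s)w(s))\,\frac{ds}{2s}
\]
converges in $H^1$, defines an element of $C([0,T];H^1)$ vanishing at $t=0$, and
obeys
\[
  \norm{N[w]-N[\tilde w]}_T
  \lesssim T^{\frac14}(\norm{w}_T+\norm{\tilde w}_T)^2\norm{w-\tilde w}_T.
\]
The solutions of \eqref{E:w} with $w(0)=w_0$ are the fixed points of
$w\mapsto w_0-iN[w]$. For $T=1$ and small $\eps$, this map is a contraction of the
ball of radius $2\eps$. The same estimate with small $T$ shows that two solutions
of any size agree near $t=0$. They then agree at later times by the
Cauchy--Lipschitz theorem.
\end{proof}

\subsection{The truncated system}

For $t\ge1$ we replace $F$ by a function $G$ such that
\begin{equation}\label{E:G}
  G\in C_c^\infty(\C^2;\C^2),\qquad G(0)=0,\qquad
  |G(z)-G(\tilde z)|\le L|z-\tilde z|,\qquad L\le\tfrac18.
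\end{equation}
Here smoothness is meant in the real sense. We consider
\begin{equation}\label{E:wG}
  i\partial_tw=\tfrac1{2t}S(t)^{-1}G(v),\qquad v=S(t)w.
\end{equation}

\begin{lemma}\label{L:global}
Assume \eqref{E:G}, and let $w(1)\in H^1$ be given with $\norm{w(1)}_{H^1}\le m$.
Then \eqref{E:wG} has a solution $w\in C^1([1,\infty);H^1)$, and
\begin{equation}\label{E:growth}
  \norm{v(t)}_{H^1}\le mt^{\frac L2},\qquad
  \norm{G(v(t))}_{H^1}\le Lmt^{\frac L2}.
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $f\mapsto G(f)$ is Lipschitz on bounded subsets of $H^1$, and
$\norm{G(f)}_{H^1}\le L\norm{f}_{H^1}$. The Cauchy--Lipschitz theorem gives a
maximal solution, which satisfies
$\norm{\partial_tw}_{H^1}\le\frac{L}{2t}\norm{w}_{H^1}$. Gronwall's inequality
yields \eqref{E:growth}, so the solution is global.
\end{proof}

\section{Asymptotic behavior}\label{S:asymp}

We first show that every solution of the truncated system follows an exact solution
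of the truncated ODE.

\begin{proposition}\label{P:track}
In the setting of Lemma \ref{L:global}, there is
$a\in C^1([1,\infty);L^2\cap C_b)$ such that $i\partial_ta=\frac1{2t}G(a)$ and
\begin{equation}\label{E:track}
  \norm{v(t)-a(t)}_p\le4m\,t^{-\frac14-\frac1{2p}+\frac L2}
  \qquad(t\ge1,\ 2\le p\le\infty).
\end{equation}
\end{proposition}

\begin{proof}
Let $X$ be the Banach space of all $h\in C([1,\infty);L^2\cap C_b)$ for which
\[
  \norm{h}_X:=\sup_{t\ge1}\ \sup_{2\le p\le\infty}
  t^{\frac14+\frac1{2p}-\frac L2}\norm{h(t)}_p
\]
is finite. The exponent here is at least $\frac3{16}$, so the operator
\[
  (\Lambda h)(t):=\int_t^\infty h(s)\,\frac{ds}{2s}
\]
has norm at most $\frac83$ on $X$. For $d\in X$, set
\[
  \Phi(d):=w-v+i\Lambda\bigl[G(v+d)-S^{-1}G(v)\bigr].
\]
Since $w=S^{-1}v$, we have
\[
  \Phi(0)=(S^{-1}-1)v-i\Lambda\bigl[(S^{-1}-1)G(v)\bigr].
\]
Lemma \ref{L:linear} and \eqref{E:growth} thus give
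$\norm{\Phi(0)}_X\le2m+\frac83\cdot2Lm\le\frac83m$. By \eqref{E:G},
\[
  \norm{\Phi(d)-\Phi(\tilde d)}_X\le\tfrac83L\norm{d-\tilde d}_X
  \le\tfrac13\norm{d-\tilde d}_X.
\]
Hence $\Phi$ has a fixed point $d\in X$ with
$\norm{d}_X\le\frac32\cdot\frac83m=4m$. The function $a:=v+d$ satisfies
\eqref{E:track} and
\[
  a(t)=w(t)+i\int_t^\infty\bigl[G(a(s))-S(s)^{-1}G(v(s))\bigr]\,\frac{ds}{2s}.
\]
Differentiating this identity and using \eqref{E:wG}, we obtain
$i\partial_ta=\frac1{2t}G(a)$.
\end{proof}

It remains to choose the cutoff and check that it is never reached.

\begin{proof}[Proof of Theorem \ref{T:main}]
Uniqueness is contained in Proposition \ref{P:local}, and we may assume $\eps>0$.
Fix $\chi\in C_c^\infty(\C^2;\R)$ with $\chi(z)=1$ for $|z|\le1$, and let $L_1>0$ be
a Lipschitz constant of $\chi F$. With $K$ from Proposition \ref{P:ODE}, put
\[
  R:=18K\eps,\qquad G(z):=\chi(z/R)F(z)=R^3(\chi F)(z/R).
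\]
Then $G(z)=F(z)$ for $|z|\le R$, and $G$ has the Lipschitz constant
$L=L_1R^2=2\delta\eps^2$, where $\delta:=162K^2L_1$. Choose $\eps_0\le\eps_1$ with
$2\delta\eps_0^2\le\frac18$, so that \eqref{E:G} holds.

Let $w$ be the solution of \eqref{E:w} on $[0,1]$ with $w(0)=\F u_0$ given by
Proposition \ref{P:local}. By \eqref{E:GN}, $\norm{v(t)}_p\le2\eps$ for $0<t\le1$
and $2\le p\le\infty$. Extend $w$ to $t\ge1$ as the solution of \eqref{E:wG}, and
let $a$ be given by Proposition \ref{P:track} with $m=2\eps$. Then
\begin{equation}\label{E:close}
  \norm{v(t)-a(t)}_p\le8\eps\,t^{-\frac14-\frac1{2p}+\delta\eps^2}\le8\eps
  \qquad(t\ge1).
\end{equation}
In particular, $\psi^+:=a(1)$ is continuous and $\norm{\psi^+}_p\le10\eps$.

Let $A^+(\cdot,\xi)$ be the solution of \eqref{E:ODE} with initial value
$\psi^+(\xi)$. By \eqref{E:bounded},
\[
  |A^+(\tau,\xi)|\le K|\psi^+(\xi)|\le10K\eps\le R.
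\]
So $t\mapsto A^+(\frac12\log t,\xi)$ also solves $i\partial_ta=\frac1{2t}G(a)$, and
uniqueness for this ODE gives $a(t,\xi)=A^+(\frac12\log t,\xi)$. Combining this with
\eqref{E:close}, we find
\begin{equation}\label{E:final}
  \norm{v(t)}_p\le K\norm{\psi^+}_p+8\eps\le R\qquad(t\ge1,\ 2\le p\le\infty).
\end{equation}
The case $p=\infty$ shows that $G(v)=F(v)$. Therefore $w$ solves \eqref{E:w} for
all $t>0$, and $u(t):=U(t)\F^{-1}w(t)$ is the required solution for $t\ge0$. Since
$u=E(t)v$, the identity \eqref{E:scale} turns \eqref{E:final} and the bound on
$(0,1]$ into \eqref{E:decay}, and turns \eqref{E:close} into \eqref{E:asymp}.

Finally, the coefficients of $F$ are real, so $u(t)\mapsto\ol{u(-t)}$ preserves the
equation and the solution class. Let $\tilde u$ and $\tilde A$ be the forward
solution and the ODE solutions just constructed, for the datum $\ol{u_0}$. Then
$u(t):=\ol{\tilde u(-t)}$ is the unique solution for $t\le0$, and it satisfies
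\eqref{E:decay}. The function $A^-(\tau,\xi):=\ol{\tilde A(-\tau,-\xi)}$ solves
\eqref{E:ODE}. Taking the complex conjugate of \eqref{E:asymp} for $\tilde u$ gives
\eqref{E:asymp} for $t\le-1$, with $\psi^-:=A^-(0,\cdot)$ and the principal branch
of $(2it)^{-1/2}$.
\end{proof}

\begin{remark}
For $t\ge0$ we used only that $F$ is a cubic polynomial in $(z,\bar z)$ with
$F(\mu z)=|\mu|^2\mu F(z)$, and that the solutions of \eqref{E:ODE} satisfy
$|A(\tau)|\le K|A(0)|$ for $\tau\ge0$. The forward half of the proof therefore
applies without change to any number of components and to complex coefficients.
Likewise, the global existence and asymptotics in \cite{MSU2} follow from the above
argument and the bound for exact ODE solutions proved in that paper.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ca} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture
Notes in Mathematics 10, Amer. Math. Soc., 2003.

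\bibitem{FST} C. Foias, G. R. Sell and E. S. Titi, \emph{Exponential tracking and
approximation of inertial manifolds for dissipative nonlinear equations},
J. Dynam. Differential Equations \textbf{1} (1989), 199--244.

\bibitem{HLN} N. Hayashi, C. Li and P. I. Naumkin, \emph{On a system of nonlinear
Schr\"odinger equations in 2D}, Differential Integral Equations \textbf{24} (2011),
417--434.

\bibitem{HN} N. Hayashi and P. I. Naumkin, \emph{Asymptotics for large time of
solutions to the nonlinear Schr\"odinger and Hartree equations}, Amer. J. Math.
\textbf{120} (1998), 369--389.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Global bounds for the cubic nonlinear
Schr\"odinger equation (NLS) in one space dimension}, Nonlinearity \textbf{28}
(2015), 2661--2675.

\bibitem{KM} S. Katayama and S. Masaki, work on the bounded weak null condition, as
cited in \cite[Section 1]{MU}.

\bibitem{KS} S. Katayama and D. Sakoda, \emph{Asymptotic behavior for a class of
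derivative nonlinear Schr\"odinger systems}, Partial Differ. Equ. Appl. \textbf{1}
(2020), Paper No.~12.

\bibitem{KP} J. Kato and F. Pusateri, \emph{A new proof of long-range scattering for
critical nonlinear Schr\"odinger equations}, Differential Integral Equations
\textbf{24} (2011), 923--940.

\bibitem{Ke} J. Keir, \emph{Global existence for systems of nonlinear wave equations
with bounded, stable asymptotic systems}, arXiv:1906.01649.

\bibitem{LS} H. Lindblad and A. Soffer, \emph{Scattering and small data completeness
for the critical nonlinear Schr\"odinger equation}, Nonlinearity \textbf{19} (2006),
345--353.

\bibitem{M} S. Masaki, \emph{Global existence and large-time behavior of solutions
to cubic nonlinear Schr\"odinger systems without coercive conserved quantity},
arXiv:2412.00413.

\bibitem{MSU1} S. Masaki, J. Segata and K. Uriya, \emph{Asymptotic behavior in time
of solution to system of cubic nonlinear Schr\"odinger equations in one space
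dimension}, arXiv:2112.06427.

\bibitem{MSU2} S. Masaki, J. Segata and K. Uriya, \emph{Non-polynomial conserved
quantities for ODE systems and its application to the long-time behavior of
solutions to cubic NLS systems}, arXiv:2501.13398.

\bibitem{MU} S. Masaki and K. Uriya, \emph{Modified scattering type asymptotic
behavior for a quadratic nonlinear Schr\"odinger system under the mass-resonance
condition in two dimensions}, arXiv:2606.02088.

\bibitem{Mu} J. Murphy, \emph{A review of modified scattering for the 1d cubic NLS},
RIMS K\^oky\^uroku Bessatsu \textbf{B88} (2021), 119--146.

\bibitem{OO} T. A. Oliynyk and J. A. Olvera-Santamar\'ia, \emph{A Fuchsian viewpoint
on the weak null condition}, arXiv:2012.04807.

\bibitem{Oz} T. Ozawa, \emph{Long range scattering for nonlinear Schr\"odinger
equations in one space dimension}, Comm. Math. Phys. \textbf{139} (1991), 479--493.

\bibitem{Ze} S. Zelik, \emph{Inertial manifolds and finite-dimensional reduction for
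dissipative PDEs}, arXiv:1303.4457.

\end{thebibliography}

\end{document}
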